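\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\bar\epsilon}
\newcommand{\bR}{\bar R}
\allowdisplaybreaks

\title{Square-Summable KKT Residuals for Adaptive Stochastic SQP\\ with Exact Augmented Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equality-constrained problems with a stochastic objective, and the line search stochastic sequential quadratic programming (StoSQP) method of Na, Anitescu and Kolar. Assuming bounded noise, they proved that a subsequence of the KKT residuals vanishes almost surely, and they left the iteration complexity open. We prove that the sum of all squared KKT residuals has finite expectation, up to the time when the iterates leave a region where the problem is regular. The method is unchanged, the noise needs only a finite variance, and nothing is assumed about the random penalty parameter. Hence the expected total number of iterates that are not $\varepsilon$-stationary is $O(\varepsilon^{-2})$. Only one batch size constant has to be large. A counterexample shows that this requirement cannot be dropped, but it disappears if the constant grows, however slowly. With variance-reduced estimates, the same line search needs $O(\varepsilon^{-2})$ iterations and $O(\varepsilon^{-3})$ samples without knowing any problem constant.

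\medskip\noindent\textbf{Keywords:} Stochastic optimization; Sequential quadratic programming; Augmented Lagrangian; Complexity
\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{pro}
\min_{x\in\R^d}\ f(x)=\E[f(x;\xi)]\qquad\text{s.t.}\quad c(x)=0,
\end{equation}
where $c:\R^d\to\R^m$ can be evaluated exactly, while $f$ and its derivatives are observed through samples of $\xi$. Constrained likelihood estimation and the training of constrained models have this form. Let $\cL(x,\lambda)=f(x)+\lambda^Tc(x)$, and let $R_k=\|\nabla\cL(x_k,\lambda_k)\|$ be the KKT residual of the $k$-th iterate.

Na, Anitescu and Kolar \cite{NAK} solve \eqref{pro} by a StoSQP method that selects its stepsize, penalty parameter and batch sizes from the data. Their main result \cite[Theorem 4]{NAK} is that $\liminf_kR_k=0$ almost surely. It leaves three issues.
\begin{enumerate}
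\item[(a)] It gives no rate. The iteration complexity is posed as an open problem in \cite[Sections 4.3 and 6]{NAK}, because the time of the last penalty increase is not controlled.
\item[(b)] The noise must be bounded. With unbounded noise, one outlier can raise the penalty parameter arbitrarily high, and the increase is never undone.
\item[(c)] The failure probabilities of the estimates must be small, and the batch size constants large, in terms of unknown problem constants.
\end{enumerate}

We address all three. Let $\sigma$ be the time at which the iterates leave a given region where the problem is smooth and the constraint Jacobian has full rank; the assumptions of \cite{NAK} give $\sigma=\infty$. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
\E\sum_{k<\sigma}R_k^2<\infty\qquad\text{and}\qquad\E\sup_{k<\sigma}\mu_k<\infty,
\end{equation}
where $\mu_k$ is the penalty parameter. For (a), this bounds by $O(\varepsilon^{-2})$ the expected number of \emph{all} iterations with $R_k>\varepsilon$, and hence also the first hitting time. For (b), we need only finite variance. For (c), the gradient batch constant is arbitrary, and only the batch constant of the merit estimates has to be large. Section~\ref{sec:ex} shows that the exponent $2$ cannot be lowered and that the remaining condition cannot be deleted. Theorem~\ref{thm:vr} changes the estimators, removes that condition, and gives sample complexity $O(\varepsilon^{-3})$.

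The proof has three ingredients. The logarithm of the merit function pays only $\log\mu_k$ for all penalty increases together. The Armijo test accepts accurate steps with stepsize of order $\mu_k^{-1/2}$, rather than $\mu_k^{-1}$. Finally, summation by parts against $\log(1/\alpha_k)$ removes the stepsize $\alpha_k$ from $\sum_k\alpha_kR_k^2$. The total price of a large penalty $\mu$ is then $\sqrt\mu\log\mu$, which is integrable under finite variance.

\subsection{Literature review}

StoSQP methods for \eqref{pro} began with \cite{BCRZ}. The method of \cite{NAK} combines the deterministic scheme of \cite{Luc} with the stochastic line search of \cite{PS}. A refined method with $R_k\to0$ almost surely is given in \cite{NAK2}; see also \cite{QK,FNMK}. These analyses control the penalty parameter through bounded estimates or by assumption.

The closest complexity results are \cite{BXZ,FLN}. Berahas, Xie and Zhou \cite{BXZ} prove a high-probability $O(\varepsilon^{-2})$ bound on the first hitting time of a step-search SQP, conditional on the event that the merit parameter does not degenerate \cite[Assumption 3.2]{BXZ}. Fang, Lavaei and Na \cite{FLN} obtain $O(\varepsilon^{-2})$ iterations and $O(\varepsilon^{-6})$ samples for a trust-region SQP with heavy-tailed function estimates. Both allow an irreducible bias, which we do not treat. For a prescribed stepsize sequence, an adaptive merit parameter is analyzed in \cite{COR}. Other recent methods dispense with a merit function test \cite{GT,OT,WFN}, and \cite{WFN} converges almost surely even with infinite variance. We know of no earlier bound like \eqref{eq:main} for a StoSQP with a line search and an adaptive penalty.

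Without constraints, $\varepsilon^{-3}$ is the optimal order of the sample complexity under mean-squared smoothness \cite{Arj23}; see \cite{Arj20} for stochastic Hessians. For \eqref{pro}, first-order methods with prescribed parameters reach this order up to logarithms \cite{LMX}; see also \cite{SW,CSWX}. What is new in Theorem~\ref{thm:vr} is that an Armijo-based SQP attains it, with arbitrary inputs and $O(\varepsilon^{-2})$ iterations.

We use several known ideas. Adding the reliability parameter to the merit function is from \cite{PS}. Matching increases and decreases of the stepsize, with the probability threshold $1/2$, is from \cite{BSV,CS}, and Lemma~\ref{lem:abel} is a weighted form of that count. Lemma~\ref{lem:basic} follows \cite[Lemma 4 and Proposition 2]{NAK}, but tracks the size of the error.

\medskip\noindent\textbf{Structure of the paper:} Section~\ref{sec:alg} recalls the method and gives pathwise estimates. Section~\ref{sec:warm} treats bounded errors and Section~\ref{sec:main} finite variance. Examples and conclusions are in Sections~\ref{sec:ex} and~\ref{sec:con}. Three computational proofs are in the appendix.

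\medskip\noindent\textbf{Notation:} $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm. We write $\vee,\wedge$ for maximum and minimum. The letter $C$ denotes positive constants that may change from line to line. They depend only on the inputs of the method and the constants in the assumptions.

\section{StoSQP with an Exact Augmented Lagrangian}\label{sec:alg}

\subsection{The scheme}

Write $z=(x,\lambda)$, and let $G(x)\in\R^{m\times d}$ be the Jacobian of $c$. For a fixed $\nu>0$, the merit function and its gradient are
\begin{equation}\label{eq:merit}
\cL_\mu=\cL+\frac\mu2\|c\|^2+\frac\nu2\|G\nabla_x\cL\|^2,\qquad
\nabla\cL_\mu=\begin{pmatrix}(I+\nu MG)\nabla_x\cL+\mu G^Tc\\ c+\nu GG^TG\nabla_x\cL\end{pmatrix},
\end{equation}
where $M=\nabla_x^2\cL\,G^T+(\nabla^2c_1\nabla_x\cL,\dots,\nabla^2c_m\nabla_x\cL)$. The following is \cite[Algorithm 3]{NAK}. Its inputs are $z_0$, positive numbers $\nu,\mu_{-1},\be_0,\kappa_{grad}$ and $\alpha_0=\alpha_{max}$, and $\gamma\in(0,1]$, $\rho>1$, $\beta\in(0,1)$, $\kappa_f\in(0,\beta/(4\alpha_{max})]$.

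\smallskip\noindent\textbf{Step 1: Derivatives.} Form estimates $\bar g_k,\bar H_k$ of $\nabla f(x_k),\nabla^2f(x_k)$. Substituting them into $\nabla_x\cL$, $M$ and $\nabla\cL_\mu$ at $z_k$ gives $\bar p_k$, $\bar M_k$ and $\bar\nabla\cL_\mu^k$.

\smallskip\noindent\textbf{Step 2: Direction and penalty.} Choose a symmetric matrix $B_k$ and compute $\Delta_k=(\Delta x_k,\Delta\lambda_k)$ from
\begin{equation}\label{eq:newton}
\begin{pmatrix}B_k&G_k^T\\G_k&0\end{pmatrix}\begin{pmatrix}\Delta x_k\\ \tilde\lambda_k\end{pmatrix}=-\begin{pmatrix}\bar p_k\\c_k\end{pmatrix},\qquad
G_kG_k^T\Delta\lambda_k=-(G_k\bar p_k+\bar M_k^T\Delta x_k).
\end{equation}
Let $\bR_k=\|(\Delta x_k,G_k\bar p_k)\|$. Start from $\mu_k=\mu_{k-1}$ and multiply $\mu_k$ by $\rho$ until
\begin{equation}\label{eq:pen}
D_k:=-\Delta_k^T\bar\nabla\cL_{\mu_k}^k\ge\tfrac12(\gamma\wedge\nu)\bR_k^2\qquad\text{and}\qquad\|c_k\|\le\|\bar\nabla\cL_{\mu_k}^k\|.
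\end{equation}

\noindent\textbf{Step 3: Merit estimate.} Let $z_k^+=z_k+\alpha_k\Delta_k$, and estimate $\cL_{\mu_k}(z_k^+)-\cL_{\mu_k}(z_k)$. Denote the error of this estimate by $\zeta_k$.

\smallskip\noindent\textbf{Step 4: Line search.} Let $\pi_k=\beta\alpha_kD_k$. The iteration is \emph{successful} if the estimate is at most $-\pi_k$. In that case $z_{k+1}=z_k^+$ and $\alpha_{k+1}=\rho\alpha_k\wedge\alpha_{max}$; otherwise $z_{k+1}=z_k$ and $\alpha_{k+1}=\alpha_k/\rho$. Set $\be_{k+1}=\rho\be_k$ if the iteration is successful and $\pi_k\ge\be_k$, and $\be_{k+1}=\be_k/\rho$ otherwise.

\smallskip
Let $\F_{k-1}$ be the history before iteration $k$, and $\F_{k-1/2}$ the history after its Step 2. The errors in the derivatives are
\[
\delta_k=\|\bar g_k-\nabla f(x_k)\|,\quad e_k=\delta_k+\|\bar H_k-\nabla^2f(x_k)\|,\quad\mathcal E_k=\|\bar\nabla\cL_\mu^k-\nabla\cL_\mu(z_k)\|,
\]
and the last does not depend on $\mu$. In \cite{NAK} it is compared with the norm of
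\[
\bar v_k=\big(\bar p_k+\nu\bar M_kG_k\bar p_k+G_k^Tc_k,\ \ \nu G_kG_k^TG_k\bar p_k\big).
\]

\begin{assumption}\label{ass:1}
The functions $f,c$ are $C^3$. We are given a Borel set $\Z\ni z_0$ and $r>0$. On $\Z^+=\{z:\operatorname{dist}(z,\Z)\le r\}$, the quantities $\lambda$, $f$, $c$, the first three derivatives of $f$ and $c$, and $(GG^T)^{-1}$ are bounded. The matrices $B_k$ are uniformly bounded, and $v^TB_kv\ge\gamma\|v\|^2$ for $v\in\ker G_k$.
\end{assumption}

Any compact set on which $G$ has full row rank can serve as $\Z$. We define
\[
\sigma=\inf\{k:\ z_k\notin\Z\ \text{ or }\ R_k=0\}.
\]
In \cite{NAK} it is assumed that $R_k>0$ and that iterates and trial points stay in such a compact set, so $\sigma=\infty$. We place no condition on rejected trial points.

If iteration $\sigma-1$ accepts a point outside $\Z$, our proofs \emph{relabel} it as unsuccessful. This changes nothing before time $\sigma$ and keeps $z_\sigma\in\Z$. Let $S$ be the set of successful $k<\sigma$ after this relabeling. Note that $\{k<\sigma\}\in\F_{k-1}$ and that $R_k\le C$ for $k\le\sigma$.

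\subsection{Pathwise estimates}

The next four lemmas use only Assumption~\ref{ass:1} and hold for arbitrary estimates. Fix $\Omega\ge1$; the constants may depend on it.

\begin{lemma}\label{lem:basic}
For $k<\sigma$:
\begin{enumerate}
\item[(a)] $\bR_k\le C(R_k+\delta_k)$, $R_k\le C(\bR_k+\delta_k)$ and $\|c_k\|\le C\bR_k$;
\item[(b)] $\|\Delta_k\|+\|\bar v_k\|\le C(1+e_k)\bR_k$, $\mathcal E_k\le C(\delta_k+e_k\bR_k)$ and $\delta_k\le C(\mathcal E_k+e_k\bR_k)$;
\item[(c)] the loop in Step 2 terminates, and $\mu_k+\be_{k+1}\le C(1+\max_{i\le k}e_i^2)$;
\item[(d)] if $e_k\le\Omega$, then $\bR_k^2+\mu_k\|c_k\|^2\le CD_k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:step}
There is a constant $\tau>0$ with the following property. Let $k<\sigma$, $e_k\le\Omega$, $\mathcal E_k\le\tau\bR_k$ and $\alpha_k\sqrt{\mu_k}\le\tau$. Then $z_k^+\in\Z^+$, and the test in Step 4 is passed whenever $|\zeta_k|\le(1-\beta)\alpha_kD_k/2$.
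\end{lemma}

Both are proved in Appendix~\ref{app:A}. We measure the progress of an iteration, and the loss from a misleading test, by
\[
Q_k=\alpha_k\bR_k^2\,\one\{k\in S,\ e_k\le\Omega\},\qquad\ell_k=|\zeta_k|\,\one\{|\zeta_k|>\pi_k/2,\ z_k^+\in\Z\}.
\]
Lemma~\ref{lem:basic}(a) gives $Q_k\le C$.

\begin{lemma}\label{lem:pot}
Fix $0\le\theta<1/(2\rho+2)$. There are $\F_{k-1/2}$-measurable variables $W_k'\ge1$ such that, for all integers $0\le j<K\le\sigma$,
\[
\frac1C\sum_{j\le k<K}Q_k\le C\log\Big(2+\max_{i<K}e_i^2\Big)+\sum_{j\le k<K}\frac{\ell_k-\theta\be_k}{W_k'}.
\]
\end{lemma}

\begin{proof}
The bound on $\theta$ lets us choose $w$ with $w(1-1/\rho)>\theta$ and $w(\rho-1/\rho)<1/2$. With $\cL_0$ denoting \eqref{eq:merit} at $\mu=0$, let
\[
W_k=\cL_{\mu_{k-1}}(z_k)-\inf_\Z\cL_0+1+w\be_k,
\]
and let $W_k'$ be the same with $\mu_k$ in place of $\mu_{k-1}$. Then $1\le W_k\le W_k'\le(\mu_k/\mu_{k-1})W_k$.

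For $k\in S$, the true change of $\cL_{\mu_k}$ is at most $-\pi_k+|\zeta_k|\le-\pi_k/2+\ell_k$. By Step 4,
$\be_{k+1}-\be_k\le(\rho-1/\rho)\pi_k\one_{k\in S}-(1-1/\rho)\be_k$. Hence
\[
W_{k+1}-W_k'\le-C^{-1}(\pi_k\one_{k\in S}+\be_k)+\ell_k-\theta\be_k.
\]
If $e_k\le\Omega$, then $\bR_k\le C$, and Lemma~\ref{lem:basic}(d) gives
\[
\alpha_k\bR_k^2W_k'\le C\alpha_k(\bR_k^2+\mu_k\|c_k\|^2+\be_k)\le C(\pi_k+\be_k).
\]
By concavity of the logarithm,
\[
\log W_{k+1}\le\log W_k+\log\frac{\mu_k}{\mu_{k-1}}-\frac{Q_k}C+\frac{\ell_k-\theta\be_k}{W_k'}.
\]
Sum over $k$, use $W_K\ge1$, and bound $W_j$ and $\mu_{K-1}$ by Lemma~\ref{lem:basic}(c).
\end{proof}

Write $\alpha_k=\alpha_{max}\rho^{-N_k}$. Then $N_{k+1}=(N_k-1)\vee0$ for $k\in S$, and $N_{k+1}=N_k+1$ otherwise.

\begin{lemma}\label{lem:abel}
Fix an integer $N\ge0$ and $\kappa>0$, and let $J_k=|N_k-N|$. For all integers $K\le\sigma$,
\[
\sum_{k<K}(J_k-J_{k+1})R_k^2\le\kappa\sum_{k<K}R_k^2+C\Big(1+\sum_{k<K}\big(Q_k+e_k^2\one_{e_k>\Omega}\big)\Big),
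\]
where $C$ also depends on $N$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $\varrho_k=|R_{k+1}-R_k|$. Assumption~\ref{ass:1} gives $\varrho_k\le C(1\wedge\alpha_k\|\Delta_k\|)\one_{k\in S}$. By Lemma~\ref{lem:basic}, $\varrho_k^2\le C\alpha_kQ_k$ if $e_k\le\Omega$, and $\varrho_k^2\le C\alpha_k\|\Delta_k\|\le C\alpha_ke_k^2$ otherwise. Summation by parts bounds the left side by
\[
J_0R_0^2+\sum_{k<K}J_{k+1}(2R_k\varrho_k+\varrho_k^2)\le C+\kappa\sum_{k<K}R_k^2+\sum_{k<K}\Big(\frac{J_{k+1}^2}\kappa+J_{k+1}\Big)\varrho_k^2.
\]
Finally, $\alpha_k(1+J_{k+1})^2\le\alpha_{max}\rho^{-N_k}(N_k+N+2)^2\le C$.
\end{proof}

\section{Warm-up: Bounded Errors}\label{sec:warm}

We first work under the accuracy conditions of \cite[Section 4.1]{NAK}. On $\{k<\sigma\}$ they imply
\begin{equation}\label{eq:oracle}
\begin{gathered}
P(\mathcal E_k>\kappa_{grad}\alpha_k\|\bar v_k\|\mid\F_{k-1})\le p_{grad},\\
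P(|\zeta_k|>2\kappa_f\alpha_k^2D_k\mid\F_{k-1/2})\le p_f,\qquad\E[\zeta_k^2\mid\F_{k-1/2}]\le4\be_k^2.
\end{gathered}
\end{equation}
Here the estimates need not be unbiased, and the batches need not grow.

\begin{theorem}[Bounded errors]\label{thm:bdd}
Suppose Assumption~\ref{ass:1} and \eqref{eq:oracle} hold, $e_k\le\Omega$ for all $k<\sigma$, and
\begin{equation}\label{eq:p}
p_\star:=(1-p_{grad})(1-p_f)>\tfrac12,\qquad4(1+\rho)\sqrt{p_f}<1.
\end{equation}
Then $P\big(\sum_{k<\sigma}R_k^2>C(1+t)\big)\le2e^{-t}$ for all $t\ge0$.
\end{theorem}

The condition in \cite[Theorem 4]{NAK} implies $p_{grad}+\sqrt{p_f}\le(\rho-1)/(8\rho^2)$, and hence \eqref{eq:p}. So Theorem~\ref{thm:bdd} contains that result, and \eqref{eq:p} involves no problem constant.

\begin{proof}
Since $2\kappa_f\alpha_k^2D_k\le\pi_k/2$, the Cauchy--Schwarz inequality gives $\E[\ell_k\mid\F_{k-1/2}]\le2\sqrt{p_f}\,\be_k$. By Lemma~\ref{lem:pot} with $\theta=2\sqrt{p_f}$, there is $C_0$ such that $Q_k\le C_0$ and $\E[\sum_{j\le k<\sigma}Q_k\mid\F_{j-1}]\le C_0$ for all $j$. Apply Markov's inequality each time the partial sum passes a multiple of $3C_0$. This gives
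\begin{equation}\label{eq:tailQ}
P\Big(\sum_{k<\sigma}Q_k>3C_0i\Big)\le2^{-i},\qquad i=0,1,\dots
\end{equation}

Let $I_k=1$ if neither failure event in \eqref{eq:oracle} occurs, and $I_k=0$ otherwise. Then $\E[I_k\mid\F_{k-1}]\ge p_\star$. By Lemma~\ref{lem:basic}, $\mu_k\le C$, and $I_k=1$ implies $\mathcal E_k\le C\alpha_k\bR_k$ and $R_k\le C\bR_k$. By Lemma~\ref{lem:step}, there is a constant $N$ such that $I_k=1$ and $N_k\ge N$ imply success. Apart from the relabeled iteration, we therefore have
\[
2I_k-1\le J_k-J_{k+1}+2\cdot\one\{I_k=1,\ k\in S,\ N_k\le N\}.
\]
Indeed, $|J_k-J_{k+1}|\le1$ always, and if $I_k=1$ while the indicator vanishes, then $N_k$ moves one step towards $N$. When the indicator equals one, $R_k^2\le CQ_k$. Multiply by $R_k^2$, sum, and apply Lemma~\ref{lem:abel} with $\kappa=p_\star-1/2$. For $K\le\sigma$ we obtain
\[
\frac\kappa2\sum_{k<K}R_k^2\le C\Big(1+\sum_{k<K}Q_k\Big)+X_K,\qquad X_K=\sum_{k<K\wedge\sigma}\Big(2(p_\star-I_k)-\frac\kappa2\Big)R_k^2.
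\]
Let $a=\kappa/(1+\sup_\Z\|\nabla\cL\|^2)$. By Hoeffding's lemma, $e^{aX_K}$ is a supermartingale, so $P(\sup_KX_K>t/a)\le e^{-t}$. Together with \eqref{eq:tailQ}, this proves the theorem.
\end{proof}

\section{Adaptive StoSQP under Finite Variance}\label{sec:main}

From now on we assume neither bounded errors nor \eqref{eq:oracle}, and we take $\Omega=1$.

\begin{assumption}\label{ass:2}
Each $f(\cdot;\xi)$ is $C^2$. For $(x,\lambda)\in\Z^+$, its value, gradient and Hessian at $x$ are unbiased for those of $f$, and
\[
\E\big[|f(x;\xi)-f(x)|^2+\|\nabla f(x;\xi)-\nabla f(x)\|^2+\|\nabla^2f(x;\xi)-\nabla^2f(x)\|_F^2\big]\le\psi.
\]
\end{assumption}

\subsection{The sampling scheme}\label{sec:rules}

We use the batch size rules of \cite[Algorithm 4 and Lemma 3]{NAK}. Every batch consists of fresh independent samples.

In Step 1, start from $n=n_{k-1}+1$, where $n_{-1}=0$. Average $n$ samples to get $\bar g_k$ and $\bar H_k$. If
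\begin{equation}\label{eq:ng}
n\big(\kappa_{grad}^2\alpha_k^2\|\bar v_k\|^2\wedge1\big)\ge C_g,
\end{equation}
stop and set $n_k=n$. Otherwise replace $n$ by $\lceil\rho n\rceil$ and repeat.

In Step 3, let $\bar f$ be the average of
\begin{equation}\label{eq:nf}
n_k'=\Big\lceil\frac{C_{f,k}}{(\kappa_f\alpha_k^2D_k)^2\wedge\be_k^2\wedge1}\Big\rceil
\end{equation}
sample functions, and evaluate \eqref{eq:merit} at $z_k$ and $z_k^+$ with $\bar f$ in place of $f$.

The inputs $C_g$ and $C_{f,k}$ are positive and deterministic. In \cite{NAK}, $C_g=C_{grad}\log(4d/p_{grad})$ and $C_{f,k}\equiv C_f\log(8d/p_f)$.

\subsection{Well-posedness and error bounds}

For a small constant $\eta\in(0,1]$, define
\[
\omega_k=\delta_k+e_k\one_{e_k>\eta},\qquad\Lambda_k=2+\sum_{i<k\wedge\sigma}\omega_i^2.
\]
Call iteration $k$ \emph{accurate} if $\omega_k\le\eta(R_k\wedge1)$. Then $e_k\le\eta$ and $\delta_k\le\eta R_k$. By Lemma~\ref{lem:basic}, we can fix $\eta$ so that every accurate $k<\sigma$ satisfies
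\begin{equation}\label{eq:acc}
R_k/C\le\bR_k\le CR_k,\qquad\mathcal E_k\le\tau\bR_k,\qquad\mu_k\le C\Lambda_k.
\end{equation}
An iteration that is not accurate has $R_k\le C\omega_k$. Let $U$ be the set of accurate $k<\sigma$ with $\alpha_k\sqrt{\mu_k}\le\tau$ and $|\zeta_k|>(1-\beta)\alpha_kD_k/2$. By Lemma~\ref{lem:step}, $z_k^+\in\Z^+$ for $k\in U$.

If Step 3 uses a function $f+\varphi$ in place of $f$, then with $u=G\nabla_x\cL$,
\begin{equation}\label{eq:zeta}
\zeta_k=\Big[\varphi+\nu u^TG\nabla\varphi+\frac\nu2\|G\nabla\varphi\|^2\Big]_{z_k}^{z_k^+}.
\end{equation}
Let $a_k=1/(n_{k-1}+1)$ and $\chi_k=\one_{e_k>1}/(k+1)$. The sequence $a_k$ is decreasing, and $a_k\le1/(k+1)$.

\begin{lemma}\label{lem:samp}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, the following hold on $\{k<\sigma\}$.
\begin{enumerate}
\item[(a)] The loop \eqref{eq:ng} terminates almost surely, $D_k>0$, and
\[
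\E[e_k^2\mid\F_{k-1}]\le Ca_k,\qquad a_{k+1}\le C\alpha_k^2\bR_k^2\one_{e_k\le1}+\chi_k.
\]
\item[(b)] There is $C_1$, depending only on $\psi$, $\nu$ and the bounds on $\Z^+$, such that
\[
\E[\ell_k\mid\F_{k-1/2}]\le\frac{C_1(\be_k\wedge1)}{C_{f,k}},\qquad P(k\in U\mid\F_{k-1/2})\le\frac{C\alpha_k}{C_{f,k}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Imagine that all rounds $i=0,1,\dots$ of the loop are drawn, with errors $e_{k,i}$. Round $i$ has at least $\rho^i/a_k$ samples, so $\E[\sum_ie_{k,i}^2\mid\F_{k-1}]\le Ca_k$. This bounds $\E[e_k^2\mid\F_{k-1}]$, whichever round is selected.

It also shows that $e_{k,i}\to0$ almost surely, so $\bar v_k$ converges along the rounds to its exact counterpart $v_k$. If $v_k=0$, its second block gives $G_k\nabla_x\cL(z_k)=0$. Multiplying the first block by $G_k$ then gives $c_k=0$, and so $R_k=0$. Thus $v_k\ne0$ and the loop stops. At that point $\bar v_k\neq0$, so $\bR_k>0$ and $D_k>0$. The last bound follows from \eqref{eq:ng} and Lemma~\ref{lem:basic}(b) if $e_k\le1$, and from $a_{k+1}\le1/(k+1)$ otherwise.

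(b) We may assume $z_k^+\in\Z^+$. Let $\varphi=\bar f-f$, and let $h^2$ be the sum of $\varphi^2+\|\nabla\varphi\|^2$ over $x_k$ and $x_k^+$. Then $\E[h^2\mid\F_{k-1/2}]\le2\psi/n_k'$. By \eqref{eq:zeta}, $|\zeta_k|\le C'(h+h^2)$, where $C'$ depends only on $\nu$ and the bounds on $\Z^+$. Since $C'h\le\pi_k/4+C'^2h^2/\pi_k$, we get
\[
\ell_k\le2C'h^2(1+C'/\pi_k).
\]
Let $m_k=\kappa_f\alpha_k^2D_k\le\pi_k/4$. The first claim follows from $C_{f,k}/n_k'\le(m_k\wedge1)(\be_k\wedge1)$. For the second, Markov's inequality and $C_{f,k}/n_k'\le m_k^2\wedge m_k$ give
\[
P(k\in U\mid\F_{k-1/2})\le\frac C{n_k'}\Big(\frac1{(\alpha_kD_k)^2}+\frac1{\alpha_kD_k}\Big)\le\frac{C\alpha_k}{C_{f,k}}.\qedhere
\]
\end{proof}

\subsection{Convergence analysis}

We begin with two inequalities that hold for arbitrary estimates.

\begin{proposition}\label{prop:path}
Under Assumption~\ref{ass:1}, for all integers $0\le j\le K\le\sigma$,
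\begin{align}
\sum_{j\le k<K}\alpha_kR_k^2&\le C+C\sum_{j\le k<K}(Q_k+\alpha_k\omega_k^2),\label{eq:P1}\\
\sum_{k<K}R_k^2&\le C+C\sum_{k<K}\big(\sqrt{\Lambda_k}\,\alpha_kR_k^2+\omega_k^2+R_k^2\one_{k\in U}\big).\label{eq:P2}
\end{align}
\end{proposition}

\begin{proof}
Let $k\in S$. If $e_k\le1$, Lemma~\ref{lem:basic} gives $R_{k+1}\le R_k+C\alpha_k\|\Delta_k\|\le C(\bR_k+\delta_k)$. If $e_k>1$, then $R_{k+1}\le C\le C\omega_k$. Hence, for every $k<\sigma$,
\[
\alpha_{k+1}R_{k+1}^2\le\rho^{-1}\alpha_kR_k^2+C(Q_k+\alpha_k\omega_k^2).
\]
Summing proves \eqref{eq:P1}.

For \eqref{eq:P2}, we have $1\le N_k-N_{k+1}+\one_{N_k=0}+2\cdot\one_{k\notin S}$. Multiply by $R_k^2$ and sum. Apply Lemma~\ref{lem:abel} with $N=0$ and $\kappa=1/2$, noting that $Q_k\le C\alpha_k(R_k^2+\omega_k^2)$ and $\one_{N_k=0}\le\alpha_k/\alpha_{max}$. It remains to bound $R_k^2$ for $k\notin S$. By \eqref{eq:acc} and Lemma~\ref{lem:step}, there are four cases:
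\begin{itemize}
\item $k$ is the relabeled iteration, which contributes at most $C$;
\item $k$ is not accurate, so $R_k^2\le C\omega_k^2$;
\item $k$ is accurate and $\alpha_k\sqrt{\mu_k}>\tau$, so $R_k^2\le C\sqrt{\Lambda_k}\,\alpha_kR_k^2$;
\item $k\in U$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Global convergence and complexity]\label{thm:main}
Suppose Assumptions~\ref{ass:1} and~\ref{ass:2} hold, and the batches are chosen as in Section~\ref{sec:rules}. Suppose that $C_{f,k}\ge4(\rho+1)C_1$ for all large $k$. All other inputs are arbitrary. Then
\[
\E\sum_{k<\sigma}R_k^2\le C\qquad\text{and}\qquad\E\sup_{k<\sigma}\mu_k\le C.
\]
Consequently, $\E\,\#\{k<\sigma:R_k>\varepsilon\}\le C\varepsilon^{-2}$ for every $\varepsilon>0$. Almost surely on $\{\sigma=\infty\}$, we have $R_k\to0$ and $\min_{k\le K}R_k=o(K^{-1/2})$, and $\mu_k$ is eventually constant.
\end{theorem}

Any sequence $C_{f,k}\to\infty$ meets the hypothesis without knowledge of the problem.

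\begin{proof}
Fix integers $j<K$ and work on $\{j<\sigma\}$. Let $\E_j=\E[\,\cdot\mid\F_{j-1}]$. In the first two parts, sums run over $j\le k<K\wedge\sigma$. Put $q=\E_j\sum Q_k$, which is finite.

\emph{The errors are controlled by the progress.} By Lemma~\ref{lem:samp}(a) and Markov's inequality, $\E_j\sum\chi_k\le C\sum_{k\ge0}(k+1)^{-2}\le C$. Since $a_{k+1}\le a_k$ and $\alpha_{k+1}\le\alpha_k/\rho+\rho\alpha_k\one_{k\in S}$, the same lemma gives
\[
\alpha_{k+1}a_{k+1}\le\rho^{-1}\alpha_ka_k+C(Q_k+\chi_k).
\]
Summing yields $\E_j\sum\alpha_ka_k\le C(1+q)$. As $\omega_k\le2e_k$, it follows that $\E_j\sum\alpha_k\omega_k^2\le C(1+q)$. By \eqref{eq:P1}, the same bound holds for $\E_j\sum\alpha_kR_k^2$. Lemmas~\ref{lem:samp}(a) and~\ref{lem:basic}(a) also give $a_{k+1}\le C\alpha_k(R_k^2+\omega_k^2)+\chi_k$, so $\E_j\sum a_k\le C(1+q)$. Therefore
\begin{equation}\label{eq:self}
\E_j\sum(\alpha_kR_k^2+\omega_k^2)\le C(1+q).
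\end{equation}

\emph{The progress is controlled by the logarithm of the errors.} Take $\theta=1/(4\rho+4)$. By Lemma~\ref{lem:samp}(b), $\E[\ell_k-\theta\be_k\mid\F_{k-1/2}]$ is nonpositive, except for a fixed finite set of indices, where it is at most $C$. Lemma~\ref{lem:pot}, Jensen's inequality and \eqref{eq:self} give
\[
q\le C+C\,\E_j\log\Lambda_K\le C+C\log\big(\Lambda_j+C(1+q)\big)\le C\log\Lambda_j+q/2.
\]
Thus $q\le C\log\Lambda_j$. Letting $K\to\infty$ in \eqref{eq:self}, we obtain for every $j$
\begin{equation}\label{eq:cond}
\E_j\sum_{j\le k<\sigma}(\alpha_kR_k^2+\omega_k^2)\le C\log\Lambda_j.
\end{equation}
For $j=0$ this gives $\E\Lambda_\infty\le C$. By Lemma~\ref{lem:basic}(c), $\E\sup_{k<\sigma}\mu_k\le C$.

\emph{Removing the stepsize.} Set $\Lambda_{-1}=0$. The variable $\Lambda_j$ is $\F_{j-1}$-measurable and nondecreasing in $j$. By \eqref{eq:cond},
\begin{align*}
\E\sum_{k<\sigma}\sqrt{\Lambda_k}\,\alpha_kR_k^2
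&=\E\sum_{j\ge0}\big(\sqrt{\Lambda_j}-\sqrt{\Lambda_{j-1}}\big)\,\E_j\sum_{j\le k<\sigma}\alpha_kR_k^2\\
&\le C\,\E\big[\sqrt{\Lambda_\infty}\log\Lambda_\infty\big]\le C\,\E\Lambda_\infty\le C.
\end{align*}
Since $\inf_kC_{f,k}>0$, Lemma~\ref{lem:samp}(b) gives $\E\sum_{k\in U}R_k^2\le C\,\E\sum_{k<\sigma}\alpha_kR_k^2\le C$. Every term on the right of \eqref{eq:P2} now has bounded expectation, which proves the first bound.

The consequences follow from $\varepsilon^2\one_{R_k>\varepsilon}\le R_k^2$, from $\min_{k\le K}R_k^2\le(2/K)\sum_{k\ge K/2}R_k^2$, and from the fact that each change multiplies $\mu_k$ by at least $\rho$.
\end{proof}

\subsection{Reducing the number of samples}

When $R_k$ is of order $\varepsilon$, rule \eqref{eq:nf} asks for about $\varepsilon^{-4}$ samples or more in a single iteration. We now keep Steps 2 and 4 and change only the estimators. Given a budget of $K$ iterations, let $b=\lceil\sqrt K\rceil$.
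\begin{enumerate}
\item[(i)] If $b$ divides $k$, let $\bar g_k$ be the average of $b^2$ sample gradients. Otherwise, add to $\bar g_{k-1}$ the average of $\nabla f(x_k;\xi)-\nabla f(x_{k-1};\xi)$ over $\lceil b^3\|x_k-x_{k-1}\|^2\rceil$ samples. An empty average is zero.
\item[(ii)] Let $\bar H_k$ be the entrywise median of three averages of $b$ sample Hessians.
\item[(iii)] In Step 3, let $\bar f$ be the average of $b$ sample functions, and use $\bar f(x)+(\bar g_k-\nabla\bar f(x_k))^Tx$ in place of $f$.
\end{enumerate}
The recursion in (i) is from \cite{SARAH,SPIDER}, with batches proportional to the squared step as in \cite{Arj20}. Item (ii) is the classical median of means. The linear correction in (iii) is the control variate of \cite{SVRG}; it lets the Armijo test run on $b$ samples. Savings from reusing samples at the two test points were shown for trust-region methods in \cite{HSP}.

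\begin{theorem}[Sample complexity]\label{thm:vr}
Suppose Assumptions~\ref{ass:1} and~\ref{ass:2} hold with $\Z$ bounded, and use (i)--(iii) with arbitrary inputs. There is $C$, independent of $K$, such that
\[
\E\Big[\Big(\sum_{k<K\wedge\sigma}R_k^2\Big)^{2/3}\Big]\le C,\qquad\E\Big[\frac1K\sum_{k<K\wedge\sigma}R_k\Big]\le\frac C{\sqrt K},
\]
and the iterations $k<K\wedge\sigma$ use at most $CK^{3/2}$ samples in expectation.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

Thus, when $\sigma=\infty$, a uniformly chosen iterate has expected residual at most $\varepsilon$ after $O(\varepsilon^{-2})$ iterations and an expected $O(\varepsilon^{-3})$ samples.

\section{Examples}\label{sec:ex}

In all three examples $x=(y,s)\in\R^2$, $c(x)=s$, $s_0=\lambda_0=0$ and $\alpha_{max}=1$. The iterates remain feasible, and the penalty parameter never changes.

\medskip\noindent\textbf{The exponent $2$.} This example is in the spirit of \cite{CGT}. Take exact estimates, $B_k=I$, and $f=1/\log y$ for $y\ge2$. For large $y_0$, Assumption~\ref{ass:1} holds with $\Z=[y_0,\infty)\times\{0\}\times\{0\}$, and $|f''|\le2(1-\beta)$ there. Every step is accepted, so $y_{k+1}=y_k+R_k$ with $R_k=1/(y_k\log^2y_k)$. The increments of $y_k^2\log^2y_k$ lie between two positive constants. Hence $R_k$ is of exact order $1/(\sqrt k\log k)$, and $\sum_kR_k^a=\infty$ for every $a<2$.

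\medskip\noindent\textbf{The threshold $1/2$ in \eqref{eq:p}.} In the same problem, keep exact function values, but reverse the sign of the gradient estimate independently with probability $p_{grad}>1/2$. Exactly the reversed steps are rejected. Then $N_k$ grows linearly and $\sum_k\alpha_k<\infty$ almost surely. So $y_k$ is bounded and $\inf_kR_k>0$.

\medskip\noindent\textbf{The condition on $C_{f,k}$.} Theorem~\ref{thm:main} is false for an arbitrary constant $C_{f,k}$, even with bounded noise. The reason is that the sampled merit function is biased. Let $\xi=\pm1$ with equal probability, and
\[
f(x;\xi)=\phi(y)+\xi\,g(y)\,s,
\]
where $\phi$ and $g$ are smooth. We require $\phi(y)=-y$ on $[0,3]$, $\phi(4)=-4$ and $\phi'(4)=4$. We also require $g(0)=0$, $g=5$ on $[1,\infty)$, $|g|\le5$ and $|g'|\le10$. Take
\[
y_0=0,\quad\rho=2,\quad\nu=\be_0=1,\quad\beta=\tfrac14,\quad\kappa_f=\tfrac1{16},\quad\gamma=\tfrac13,\quad C_{f,k}\equiv\tfrac1{256}.
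\]
Let $B_k=I/(4-y_k)$ if $1\le y_k<3$ and $\alpha_k=1$, and $B_k=I$ otherwise.

Let $\bar\xi_k$ be the mean of the selected gradient batch, and fix a small $t>0$. Each size is used at most once in the loops \eqref{eq:ng}, and selected sizes are at least $C_g$. By Hoeffding's inequality, $|\bar\xi_k|\le t$ for all $k$ with probability at least $1-\sum_{n\ge C_g}2e^{-nt^2/2}$, which exceeds $1/2$ for large $C_g$. We work on this event.

From \eqref{eq:newton}, $\Delta\lambda_k=-\lambda_k-\bar\xi_k(g(y_k)+g'(y_k)\Delta y_k)$. So $|\lambda_k|\le45t$ as long as $|\Delta y_k|\le4$, and then $D_k=|\phi'(y_k)\Delta y_k|+O(t^2)$ with a nonnegative remainder. The sampled merit function is $\phi(y)+\frac12(\lambda+\bar\xi'g(y))^2$, where $\bar\xi'$ is the mean of the test batch. As long as $D_k\ge1$, Step 4 preserves $\be_k\ge\alpha_k/16$. By induction, the state is always of one of four types.
\begin{itemize}
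\item $0\le y_k<1$. Then $\Delta y_k=1$ and $y_{k+1}\in[0,2)$, whatever the outcome of the test.
\item $1\le y_k<2+\alpha_k$ and $\alpha_k\le1/2$. The sampled change is $-\alpha_k(1+O(t))$. The step is accepted, and $y_{k+1}<2+\alpha_{k+1}$.
\item $1\le y_k<3$ and $\alpha_k=1$. The sampled change is $y_k-4+O(t)$. The step is accepted, and $y_{k+1}=4$.
\item $y_k=4$ and $\alpha_k=1$. Then $\pi_k=4+O(t^2)$, and \eqref{eq:nf} gives $n_k'=1$. The sampled change is $4-25/2+O(t)$. The uphill step is accepted, and $y_{k+1}=0$.
\end{itemize}
Thus, with probability at least $1/2$, all iterates and trial points stay in a compact set while $R_k\ge|\phi'(y_k)|\ge1$ for every $k$.

\section{Conclusions}\label{sec:con}

Under finite variance, the KKT residuals of the adaptive StoSQP of \cite{NAK} are square-summable in expectation. This settles its iteration complexity, including the period in which the penalty parameter still changes. With variance-reduced estimates, the same line search uses $O(\varepsilon^{-3})$ samples.

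Some limitations remain. We do not prove that the iterates stay in a regular region. Our example for the exponent $2$ uses an unbounded $\Z$, and we do not claim that the condition on $p_f$ in \eqref{eq:p} is optimal. Theorem~\ref{thm:vr} needs the budget $K$ in advance. Its order matches the unconstrained lower bounds \cite{Arj23,Arj20}, but we have not proved a lower bound for our exact problem class.

\appendix
\section{Proofs of Section~\ref{sec:alg}}\label{app:A}

We drop the index $k$.

\subsection{Proof of Lemma~\ref{lem:basic}}

(a) Under Assumption~\ref{ass:1}, the block matrix in \eqref{eq:newton} has a uniformly bounded inverse \cite[Appendix A.1]{NAK}. So $\|\Delta x\|+\|\tilde\lambda\|\le C\|(\bar p,c)\|$. Conversely, with $\Pi$ the orthogonal projection onto $\ker G$,
\[
c=-G\Delta x,\qquad\bar p=-\Pi B\Delta x+G^T(GG^T)^{-1}G\bar p.
\]
Hence $\bR$ and $\|(\bar p,c)\|$ agree up to constant factors, and the latter differs from $R$ by at most $\delta$. This proves (a), and also $\|\tilde\lambda\|\le C\bR$.

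(b) We have $\|M\|\le C$ and $\|\bar M-M\|\le Ce$, which gives the first bound. With $v=\bar g-\nabla f$,
\[
\bar\nabla\cL_\mu-\nabla\cL_\mu=\big(v+\nu MGv+\nu(\bar M-M)G\bar p,\ \ \nu GG^TGv\big).
\]
This gives the second bound. The second block shows $\|Gv\|\le C\mathcal E$, and the first block then gives the third bound.

(c) By \eqref{eq:merit} and \eqref{eq:newton}, for every $\mu$,
\begin{equation}\label{eq:D}
D(\mu):=-\Delta^T\bar\nabla\cL_\mu=\Delta x^TB\Delta x+\nu\|G\bar p\|^2+\mu\|c\|^2-c^T(\Delta\lambda+\tilde\lambda).
\end{equation}
Since $\|(I-\Pi)\Delta x\|\le C\|c\|$, we have $\Delta x^TB\Delta x\ge\gamma\|\Delta x\|^2-C\|c\|\|\Delta x\|$. By (b) and Young's inequality,
\begin{equation}\label{eq:Dlow}
\begin{aligned}
D(\mu)&\ge(\gamma\wedge\nu)\bR^2+\mu\|c\|^2-C(1+e)\|c\|\bR\\
&\ge\tfrac12(\gamma\wedge\nu)\bR^2+\big(\mu-C(1+e^2)\big)\|c\|^2.
\end{aligned}
\end{equation}
So the first test in \eqref{eq:pen} holds once $\mu\ge C(1+e^2)$. If the second test fails, then $c\ne0$, and the second block of $\bar\nabla\cL_\mu$ gives $\|G\bar p\|\le C\|c\|$. Multiplying the first block by $G$ gives
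\[
\mu GG^Tc=G\bar\nabla_x\cL_\mu-(I+\nu G\bar M)G\bar p,
\]
so $\mu\le C(1+e)$. Thus the loop terminates with $\mu_k\le\mu_{k-1}\vee C(1+e_k^2)$. Moreover, $\bR\le C(1+e)$ and $\|c\|\le C$, so \eqref{eq:D} gives $D_k\le C(1+\mu_k+e_k^2)$. Since $\be_{k+1}\le\be_k\vee\rho\pi_k$, (c) follows.

(d) By (a) and \eqref{eq:pen}, $\|c\|^2\le C\bR^2\le CD$. Substitute this into \eqref{eq:Dlow}. \qed

\subsection{Proof of Lemma~\ref{lem:step}}

We have $\alpha\le\tau/\sqrt{\mu_{-1}}$ and $\|\Delta\|\le C\bR\le C$. For small $\tau\le1$, it follows that $\alpha\le1$ and that the segment from $z$ to $z^+$ lies in $\Z^+$. There $\nabla^2\cL_0$ is bounded. Since $G\Delta x=-c$, we also have $\|c(x^+)-(1-\alpha)c\|\le C\alpha^2\bR^2$. Expanding $\cL_0$ and $\frac\mu2\|c\|^2$ separately,
\[
\cL_\mu(z^+)-\cL_\mu(z)\le\alpha\Delta^T\nabla\cL_\mu(z)+C\big(\alpha^2\bR^2+\alpha^2\mu\|c\|^2+\alpha^2\mu\|c\|\bR^2+\alpha^4\mu\bR^4\big).
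\]
The first term is at most $-\alpha D+C\tau\alpha\bR^2$. From $\alpha\sqrt\mu\le\tau$ we get
\[
\alpha^2\mu\|c\|\bR^2\le C\tau\alpha\sqrt\mu\,\|c\|\bR,\qquad\alpha^4\mu\bR^4\le C\tau\alpha\bR^2.
\]
By Lemma~\ref{lem:basic}(d), the true change is at most $-(1-C\tau)\alpha D$, with $C$ independent of $\tau$. Choose $\tau$ so that $C\tau\le(1-\beta)/2$. Adding an error of at most $(1-\beta)\alpha D/2$ then leaves at most $-\beta\alpha D$. \qed

\section{Proof of Theorem~\ref{thm:vr}}\label{app:B}

All sums run over $k<K\wedge\sigma$.

\emph{Derivative errors.} For $k<\sigma$, one sample difference in (i) has conditional variance at most $C\|x_k-x_{k-1}\|^2$. If $\|x_k-x_{k-1}\|\le r$, this follows by integrating the Hessian noise along the segment; otherwise it follows from the gradient variance. So $\bar g_k-\nabla f(x_k)$ is a restart error of variance at most $\psi/b^2$, plus fewer than $b$ martingale differences of variance at most $C/b^3$ each. The restart times are deterministic. Stopping at $\sigma$ gives $\E[\delta_k^2\one_{k<\sigma}]\le C/b^2$.

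A median of three numbers lies between any two of them. Hence $e_k'=\|\bar H_k-\nabla^2f(x_k)\|$ is at most twice the second smallest Frobenius error of the three averages. Chebyshev's inequality and independence give $P(e_k'>t\mid\F_{k-1})\le C/(b^2t^4)$. As $\omega_k\le3\delta_k+2e_k'\one\{e_k'>\eta/2\}$, integrating this tail yields $\E[\omega_k^2\one_{k<\sigma}]\le C/b^2$. Therefore
\begin{equation}\label{eq:om}
\E\sum\omega_k^2\le C.
\end{equation}

\emph{Test errors.} Let $t_k=\alpha_k\|\Delta_k\|$ and $\varphi_0=\bar f-f$. If $z_k^+\notin\Z^+$, put $h_k=0$; then $\ell_k=0$ and $k\notin U$. Otherwise, let $h_k^2$ be the sum of $\varphi_0^2+\|\nabla\varphi_0\|^2$ over $x_k$ and $x_k^+$, plus, when $t_k\le r$, the mean of $\|\nabla^2\varphi_0\|^2$ over the segment between them. Then $\E[h_k^2\mid\F_{k-1/2}]\le3\psi/b$. Define $Y_k=\omega_k+(R_k+\omega_k)h_k$. We claim that
\begin{equation}\label{eq:Y}
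\ell_k+R_k^2\one_{k\in U}\le CY_k^2.
\end{equation}

Assume $z_k^+\in\Z^+$ and drop the index. Since $\Z^+$ is bounded, $t\le C$. Treating $e\le1$ and $e>1$ separately also gives $t\le C(R+\omega)$. The error of the function used in (iii) is $\varphi(x)=\varphi_0(x)+(\bar g_k-\nabla\bar f(x_k))^Tx$. It satisfies
\[
\|\nabla\varphi(x_k)\|=\delta,\quad\|\nabla\varphi(x_k^+)-\nabla\varphi(x_k)\|\le Cth,\quad|\varphi(x_k^+)-\varphi(x_k)|\le t\delta+Ct^2h.
\]
This follows from Taylor's formula if $t\le r$, and from the endpoint terms in $h$ if $t>r$. Between $z_k$ and $z_k^+$, the vector $u$ changes by at most $Ct$, and $G\nabla\varphi$ by at most $Ct(\delta+h)$. Also $\|u(z_k^+)\|\le C(R+t)$. Substituting into \eqref{eq:zeta},
\[
|\zeta|\le C\big(tY+t\delta^2+t^2h^2\big)\le C(tY+Y^2).
\]
If $e>1$, then $Y>1$ and $|\zeta|\le CY^2$. If $e\le1$, then $t^2\le C\pi$, so Young's inequality gives $|\zeta|\le\pi/4+CY^2$. In both cases $\ell\le CY^2$. For $k\in U$, we have $t\le C\alpha R$ and $\delta\le1$, so
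\[
\alpha R^2/C\le|\zeta|\le C\alpha(RY+Y^2).
\]
Hence $R\le CY$, which proves \eqref{eq:Y}.

\emph{Closing the estimate.} Let $V=1+\sum Y_k^2$ and $\Gamma=\sum R_k^2$. Note that $\Lambda_K\le2V$. Lemma~\ref{lem:pot} with $\theta=0$ and \eqref{eq:Y} give $\sum Q_k\le CV$. Proposition~\ref{prop:path} then gives $\sum\alpha_kR_k^2\le CV$ and $\Gamma\le CV^{3/2}$. Since also $\Gamma\le CK$, we have $\Gamma\le CK^{1/3}V$. By \eqref{eq:om} and the bound on $h_k$,
\[
\E V\le C+\frac Cb\,\E\Gamma\le C+CK^{-1/6}\,\E V.
\]
The first inequality shows that $\E V\le C\sqrt K<\infty$, which suffices for bounded $K$. For large $K$, the last term is absorbed. Thus $\E V\le C$ for all $K$, and $\E\Gamma^{2/3}\le C$. The second bound of the theorem follows from $\sum R_k\le\sqrt{K\Gamma}$.

Finally, the restarts in (i) use at most $\lceil K/b\rceil b^2$ samples, and (ii) and (iii) use at most $4bK$. The updates in (i) use at most $K+Cb^3\sum(Q_k+\omega_k^2)\le K+Cb^3V$. The expected total is at most $CK^{3/2}$. \qed

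\end{document}
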